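# Double Normals of Closed Manifolds: Sharp Bounds and Exact Minima

Claude

*Autonomous unpublished manuscript*

## Abstract

A double normal of a submanifold of Euclidean space is a chord perpendicular to it at both ends. Pushkar proved that a generic immersion of a closed $n$-manifold with total mod 2 Betti number $B$ has at least $\frac12(B^2+(n-1)B)$ double normals. We show that this bound is attained on every manifold with a mod 2 perfect Morse function. We also determine the least number of double normals of a generic embedding for every simply connected closed manifold. It can exceed Pushkar's bound when there is odd torsion.

If degenerate double normals are allowed, every closed connected $n$-manifold has an embedding with at most $2n$ of them, and this is optimal for every $n\ge2$. All these results rest on a theorem prescribing the critical points of the squared distance function of an embedding.

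## 1 Introduction

Throughout, $M$ is a closed connected smooth manifold of dimension $n\geq2$. We write $\Delta\subset M\times M$ for the diagonal and $\sigma$ for the involution $(x,y)\mapsto(y,x)$.

A *double normal* of a smooth embedding $\Psi:M\to\mathbb R^N$ is an unordered pair of distinct points whose chord is orthogonal to both tangent spaces. Equivalently, it is a $\sigma$-orbit of critical points, off $\Delta$, of $|\Psi(x)-\Psi(y)|^2$. We call the embedding *generic* if these critical points are non-degenerate. This is an open condition, under which their number is locally constant.

Let $D(M)$ be the least number of double normals of a generic embedding of $M$ in any Euclidean space. Let $D_0(M)$ be the least number over all embeddings.

### 1.1 A survey of double normals

The problem of counting double normals goes back to Lusternik, Schnirelmann and Morse. A convex body in $\mathbb R^{n+1}$ has at least $n+1$ of them [Kuiper, 1964], as many as an ellipsoid with distinct axes. Takens and White [1971] took up the problem for general embedded manifolds and gave a lower bound in terms of Betti numbers. Pushkar [1997] strengthened it, and extended it to generic immersions, obtaining

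$$D(M)\ \ge\ \tfrac12\big(B^2+(n-1)B\big),\qquad B=\dim H_*(M;\mathbb F_2).\tag{1}$$

See [Duzhin, 2003] for an approach through billiard trajectories. To our knowledge, equality was known for spheres, products of two spheres and orientable surfaces. The general problem, to decide whether (1) is attained and to find the true minimum when it is not, requires a way of producing embeddings with few double normals.

### 1.2 Overview of results

Our first result says that a squared distance function is subject only to the evident restrictions. It is symmetric, and it has a Morse–Bott minimum along $\Delta$. Functions with these properties, and a mild condition at the other critical points, are called admissible (Definition 2.1).

**Theorem A.** *For every admissible function $F$ on $M\times M$, there is an embedding of $M$ whose double normals are exactly the critical pairs of $F$ off $\Delta$. Non-degenerate critical pairs remain non-degenerate, with the same index.*

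Thus $D(M)$ is the least number of handles of the compactified space of unordered pairs of distinct points of $M$. We compute this number in two settings.

**Theorem B.** *If $M$ has a Morse function with $c$ critical points, then*
$$D(M)\le\tfrac12\big(c^2+(n-1)c\big).$$
*In particular, equality holds in (1) if $M$ has a mod 2 perfect Morse function.*

For a prime $p$, let $P_p(t)$ be the Poincaré polynomial of $M$ over $\mathbb F_p$. Put

$$Q_2=\frac{P_2(t)^2-P_2(t^2)}2+t\,\frac{P_2(t)-P_2(t^2)}{1-t},$$

and, for odd $p$,

$$Q_p^+=\frac{P_p(t)^2+P_p(-t^2)}2-P_p(t),\qquad Q_p^-=\frac{P_p(t)^2-P_p(-t^2)}2.$$

For $Q=\sum q_jt^j$, write $\chi_i(Q)=q_i-q_{i-1}+\dots\pm q_0$. Let $s_i$ be the maximum of $\chi_i$ over the finitely many distinct polynomials $Q_2,Q_p^\pm$, and let $s_{-1}=0$.

**Theorem C.** *We have*
$$D(M)\ \ge\ \sum_{i=0}^{2n}(s_i+s_{i-1}),$$
*with equality if $M$ is simply connected. If, in addition, $H_*(M;\mathbb Z)$ has no odd torsion, then equality holds in (1).*

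The minimum $D(M)$ is always attained by an isometric embedding, for any Riemannian metric on $M$ (Proposition 3.3). Without genericity, the dependence on the Betti numbers disappears.

**Theorem D.** *We have $D_0(M)\le2n$. Equality holds if some product of $n$ classes in $H^1(M;\mathbb F_2)$ is non-zero.*

The ambient dimension of our embeddings depends on $M$, and we do not address the problem in a prescribed codimension. For a manifold that is not simply connected and has no perfect Morse function, we obtain the reduction to handles and the two bounds, but no closed formula.

### 1.3 Outline

Section 2 introduces admissible functions and recalls some handle theory. Theorems A, B, C and D are proved in Sections 3, 4, 5 and 6 respectively.

## 2 Preliminaries

### 2.1 Coordinates near the diagonal

Fix a Riemannian metric on $M$. For small $\delta$, the map $(m,v)\mapsto(\exp_m v,\exp_m(-v))$ identifies $\{|v|\le\delta\}\subset TM$ with a tube $T_\delta$ around $\Delta$. In these coordinates $\sigma(m,v)=(m,-v)$. Let $R=v\cdot\partial_v$ be the radial field, and put

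$$\widetilde W=M\times M-\operatorname{int}T_\delta,\qquad W=\widetilde W/\sigma.$$

The compact connected $2n$-manifold $W$ is independent of the choices up to diffeomorphism. Its boundary is the projectivized tangent bundle of $M$, which is connected.

### 2.2 Admissible functions

Let $E$ be the space of smooth symmetric functions on $M\times M$ vanishing on $\Delta$, with the $C^\infty$ topology. Such a function is even in $v$, so its differential vanishes along $\Delta$.

**Definition 2.1.** A critical point $z$ of $F$ is *tame* if $|dF|\ge a\operatorname{dist}(\cdot,z)^\ell$ near $z$, for some $a>0$ and some integer $\ell$. A function $F\in E$ is *admissible* if

1. $F>0$ off $\Delta$, and its Hessian in $v$ is positive definite along $\Delta$;
2. all its critical points off $\Delta$ are tame.

It is *Morse* if these critical points are non-degenerate. A *critical pair* is a $\sigma$-orbit of them.

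If $G\in E$ satisfies condition 1, the identity

$$RG(m,v)=\int_0^1\partial_v^2G(m,tv)(v,v)\,dt\tag{2}$$

shows that $RG>0$ on a punctured tube. Hence an admissible function has finitely many critical pairs. The squared distance function of a generic embedding is admissible and Morse.

**Lemma 2.2.** *Let $F$ be admissible, with a common exponent $\ell\ge2$. There is $\delta_1>0$ such that every $G\in E$ sufficiently $C^2$-close to $F$ satisfies condition 1 and has $RG>0$ on $T_{\delta_1}-\Delta$. Moreover:*

*(a) If $G$ is sufficiently $C^{\ell+1}$-close to $F$ and has the same $\ell$-jets at the critical pairs of $F$, then it has the same critical pairs.*

*(b) If $F$ is Morse and $G$ is sufficiently $C^2$-close, then $G$ is Morse with the same number of critical pairs of each index.*

*Proof.* The first assertion follows from (2) and compactness. In (a), Taylor's formula near a critical point $z$ gives
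$$|dG-dF|\le C\|G-F\|_{C^{\ell+1}}\operatorname{dist}(\cdot,z)^\ell.$$
So $z$ is the only critical point of $G$ in a fixed neighbourhood of $z$. Outside these neighbourhoods and the tube, $|dF|$ is bounded below. Part (b) is the stability of non-degenerate critical points. ∎

By a *function on $(W,\partial W)$* we mean a smooth function that is constant and regular on $\partial W$ and larger elsewhere.

**Lemma 2.3.** *An admissible function determines a function on $(W,\partial W)$ with the same critical germs. Conversely, a function on $(W,\partial W)$ with tame critical points determines an admissible function, equal to $|v|^2$ near $\Delta$, with the same critical germs. Germs are taken up to diffeomorphisms and additive constants.*

*Proof.* If $F$ is admissible and $\eta>0$ is small, then $\{F=\eta\}$ lies in the tube and meets each radius once, transversally. A radial diffeomorphism therefore identifies $\{F\ge\eta\}/\sigma$ with $W$.

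Conversely, add a constant so that the boundary value is $\delta^2$. By uniqueness of collars, we may assume that the function equals $|v|^2$ near $\partial W$. Lift it to $\widetilde W$ and extend it by $|v|^2$. ∎

### 2.3 Handles

Morse functions on $(W,\partial W)$ correspond to handle decompositions of $W$ on $\partial W$. We use three steps from the proof of the $s$-cobordism theorem [Kervaire, 1965; Wall, 2016, Chapter 5].

Let $X$ be a compact connected cobordism of dimension $2n\ge6$ whose two ends are connected and include into $X$ by isomorphisms on $\pi_1$.

- **(H1)** There is a handle decomposition of $X$ with indices only in $[2,2n-2]$.
- **(H2)** In such a decomposition, handle slides realize every elementary change of basis in the chain groups over $\mathbb Z[\pi_1X]$.
- **(H3)** If $2\le i\le2n-3$ and the algebraic boundary of an $(i+1)$-handle is $\pm g$ times an $i$-handle, where $g\in\pi_1X$, then the two handles can be cancelled.

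## 3 Realizing a function by an embedding

We first map $M$ to Hilbert space so that all pairs of points that are not close have the same distance. A small change of inner product then decides where the critical points are. The correspondence between positive kernels and Hilbert space distances is classical [Schoenberg, 1938].

### 3.1 A map with almost constant distances

Regard $M$ as a submanifold of some $\mathbb R^d$. Let $b\ge0$ be a non-zero smooth radial function on $\mathbb R^d$, non-increasing along rays and supported in the ball of radius $\rho$. Define a smooth map

$$\Phi:M\to H=L^2(\mathbb R^d),\qquad\Phi(x)=b(\cdot-x).$$

For a bounded symmetric operator $A$ on $H$, define $K_A\in E$ by

$$K_A(x,y)=\big\langle A(\Phi(x)-\Phi(y)),\,\Phi(x)-\Phi(y)\big\rangle.$$

**Lemma 3.1.** *(a) Given $\delta_1$, we may decrease it and choose $\rho$ so that $RK_I\ge0$ on $T_{\delta_1}$ and $K_I$ is constant outside $T_{\delta_1}$.*

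*(b) The functions $K_A$ with $A$ of finite rank are dense in $E$.*

*Proof.* (a) We have $K_I=2\kappa(0)-2\kappa(|x-y|)$, where $\kappa(|x|)=(b*b)(x)$. The function $b$ is a positive superposition of indicator functions of concentric balls. The volume of the intersection of two balls does not increase with the distance between their centres. Hence $\kappa$ is non-increasing, and it vanishes on $[2\rho,\infty)$.

By (2), we may decrease $\delta_1$ so that $R|x-y|^2>0$ on $T_{\delta_1}-\Delta$. Now take $\rho$ so small that $|x-y|>2\rho$ outside this tube.

(b) On polynomials of bounded degree, convolution with $b$ is triangular with diagonal entries $\int b$, so it is bijective. Given a polynomial $u$, choose a polynomial $\psi$ with $b*\psi=u$. Cut it off outside a large ball to obtain $\psi_u\in H$. Then $\langle\Phi(x),\psi_u\rangle=u(x)$ on $M$.

Thus every symmetric polynomial $a(x,y)=\sum a_{ij}u_i(x)u_j(y)$ equals $\langle A\Phi(x),\Phi(y)\rangle$ on $M\times M$, where $A=\sum a_{ij}\psi_{u_i}\otimes\psi_{u_j}$. For this operator,
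$$K_A(x,y)=a(x,x)+a(y,y)-2a(x,y).$$
Given $F\in E$, let $a$ converge to $-F/2$ in $C^\infty(M\times M)$. Since $F$ vanishes on $\Delta$, the functions $K_A$ converge to $F$. ∎

### 3.2 Passing to finite dimensions

**Lemma 3.2.** *Let $F\in E$, and let $J$ be the map on $E$ taking $\ell$-jets at a finite set of points. Every neighbourhood of $F$ contains a function $G$ with $JG=JF$ such that*
$$|\Psi(x)-\Psi(y)|^2=K_I(x,y)+\varepsilon G(x,y)$$
*for some $\varepsilon>0$ and some smooth map $\Psi:M\to\mathbb R^N$.*

*Proof.* The space $J(E)$ is finite-dimensional. By Lemma 3.1(b), there is a linear map $S$ from $J(E)$ to symmetric operators of finite rank such that $JK_{S\xi}=\xi$.

Choose $A$ of finite rank with $K_A$ close to $F$, and put $\varepsilon=1/(2+2\|A\|)$. Let $\Pi_i$ be orthogonal projections of finite rank converging strongly to $I$, whose ranges contain those of $A$ and of all the $S\xi$. Every derivative of $\Phi$ has compact image on a compact coordinate patch. Therefore $\Pi_i\Phi\to\Phi$ smoothly, and $K_{\Pi_i}\to K_I$ in $E$. For large $i$, put

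$$G'=K_A+\varepsilon^{-1}(K_{\Pi_i}-K_I),\qquad A'=SJ(F-G'),\qquad G=G'+K_{A'}.$$

Then $JG=JF$. Choosing first $A$ and then $i$, we make $G'$ as close to $F$ as we wish. The same then holds for $G$, and $\|A'\|\le1$.

The operator $T=\Pi_i+\varepsilon(A+A')$ is positive definite on the range of $\Pi_i$ and vanishes on its orthogonal complement. It satisfies $K_T=K_I+\varepsilon G$. Take $\Psi=T^{1/2}\Phi$. ∎

*Proof of Theorem A.* Choose $\delta_1$ and $\rho$ by Lemmas 2.2 and 3.1. Apply Lemma 3.2 to the $\ell$-jets at the critical pairs of $F$, with $G$ close enough for Lemma 2.2(a).

Since $K_I\ge0$, the function $K=K_I+\varepsilon G$ is positive off $\Delta$ and has positive definite normal Hessian along $\Delta$. Hence $\Psi$ is an injective immersion. On $T_{\delta_1}-\Delta$ we have $RK>0$. Outside the tube, $K$ is a constant plus $\varepsilon G$. So $K$ has the same critical pairs as $F$, and its Hessians there are $\varepsilon$ times those of $F$. ∎

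Together with Lemma 2.3, this shows that

$$D(M)=\text{the least number of handles in a decomposition of }W.\tag{3}$$

### 3.3 Isometric embeddings

We use the following theorem [Nash, 1956; Günther, 1989]. A closed Riemannian manifold $(M,g)$ has a free isometric embedding $j$ in some $\mathbb R^d$. For every smooth symmetric tensor $e$ that is small in $C^{2,\alpha}$, the metric $g+e$ is induced by a smooth map $j'$ with $\|j'-j\|_{C^{2,\alpha}}\le C\|e\|_{C^{2,\alpha}}$.

**Proposition 3.3.** *Every metric $g$ on $M$ is induced by a generic embedding with exactly $D(M)$ double normals.*

*Proof.* For $G\in E$, define a tensor $h(G)$ by $G(m,v)=4h(G)(v,v)+O(|v|^4)$. For the squared distance function of a map, this is the induced metric. By Lemma 2.3, applied with the metric $g$, there is an admissible Morse function $F$ with $D(M)$ critical pairs and $h(F)=g/4$.

Use $j$ to define $\Phi$, and choose $\delta_1,\rho$ as before. Since $b$ is radial, $h(K_I)=\lambda g$ for a constant $\lambda>0$. Let $L$ be the squared distance function of $j$. Lemma 3.2 gives $\Psi$, $\varepsilon$ and $G'$, with $G'$ as close as we wish to $F-L$.

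Take $j'$ for $e=h(F-L-G')$, and let $L'$ be its squared distance function. Then $G=G'+L'$ is $C^2$-close to $F$, and $h(G)=g/4$. The map $(\Psi,\sqrt\varepsilon\,j')$ has squared distance function $K_I+\varepsilon G$ and induces $(\lambda+\varepsilon/4)g$. Apply Lemma 2.2(b) as in the preceding proof, and rescale. ∎

## 4 Double normals from a Morse function

We construct an admissible function by modifying $f(x)+f(y)$ near the diagonal.

**Proposition 4.1.** *If $f$ is a Morse function on $M$ with $c$ critical points, there is an admissible Morse function with exactly*
$$\binom c2+\sum_{df(p)=0}\operatorname{ind}(p)$$
*critical pairs.*

*Proof.* We may assume $f>0$. Near each critical point $p$, choose coordinates in which
$$f=f(p)+\tfrac12\sum a_ix_i^2,\qquad a_1<\dots<a_n,\quad a_i\ne0.$$
Use a metric that is Euclidean in these coordinates. Put $F_0(x,y)=f(x)+f(y)$ and $s=|v|^2$.

For a small neighbourhood $U$ of the critical set and small $\delta$, we have

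$$F_0(m,v)=2f(m)+\sum a_iv_i^2\qquad(m\in U,\ |v|\le\delta).\tag{4}$$

At $v=0$, the derivative of $F_0$ in the horizontal directions of the Levi-Civita connection is $2\,df$. Decreasing $\delta$, we may assume that this horizontal derivative is non-zero whenever $m\notin U$ and $|v|\le\delta$. Horizontal vectors annihilate $s$.

Put $r_1=\delta^2/3$ and $r_2=2\delta^2/3$. Choose a smooth function $\beta$ with $\beta(0)=1$ and $\beta=0$ on $[r_1,\infty)$. For a large constant $L$, choose a smooth function $h$ with $h(0)=0$ such that $h'=L$ on $[0,r_1]$, $h''<0$ on $(r_1,r_2)$, and $h'=0$ on $[r_2,\infty)$. Define

$$F=F_0-2\beta(s)f(m)+h(s)\ \text{ on }T_\delta,\qquad F=F_0+h(r_2)\ \text{ elsewhere}.$$

Then $F\in E$. Since $RF_0=O(s)$, taking $L$ large gives
$$RF=RF_0-4s\beta'(s)f(m)+2Ls\ \ge\ s\qquad(s\le r_1).$$
It follows that $F$ satisfies condition 1 and has no critical pair with $s\le r_1$. We also take $L$ larger than all the $|a_i|$.

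A critical point in the tube with $s>r_1$ must have $m\in U$. By (4), $m$ is then a critical point $p$ of $f$, and $(a_i+h'(s))v_i=0$ for all $i$. Thus $v$ lies on one coordinate axis, say the $i$th, and $h'(s)=-a_i$. This gives exactly one pair $\pm v$ if $a_i<0$, and none otherwise.

The Hessian at such a point is
$$2\operatorname{Hess}_pf\ \oplus\ \operatorname{diag}\big(2(a_j-a_i)\big)_{j\ne i}\ \oplus\ \big(4sh''(s)\big),$$
which is non-degenerate. So $p$ contributes $\operatorname{ind}(p)$ critical pairs. Outside the tube, the critical pairs are the pairs of distinct critical points of $f$, and they are non-degenerate. ∎

*Proof of Theorem B.* For one of $f$ and $-f$, the sum of the indices is at most $nc/2$. Apply Proposition 4.1 and Theorem A. ∎

**Example 4.2.** Surfaces, tori and projective spaces have mod 2 perfect Morse functions. Hence
$$D(T^n)=2^{n-1}(2^n+n-1),\qquad D(\mathbb{RP}^n)=n(n+1),\qquad D(\mathbb{CP}^k)=\tfrac32k(k+1).$$
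The non-orientable surface of genus $k$ has $D=\frac12(k+2)(k+3)$.

## 5 Simply connected manifolds

We compute the Morse inequalities of $W$ over all residue fields of $\Lambda=\mathbb Z[\sigma]/(\sigma^2-1)$, and then cancel handles until they are sharp. The strategy is that of [Smale, 1962a], developed for non-trivial fundamental groups in [Sharko, 1993].

### 5.1 Morse inequalities

The residue fields of $\Lambda$ are $\mathbb F_2$ and, for odd $p$, the fields $\mathbb F_p^\pm$ on which $\sigma$ acts by $\pm1$. Each defines a coefficient system on $W$. The mod 2 part of the next lemma is classical.

**Lemma 5.1.** *The Poincaré polynomials of $(W,\partial W)$ over $\mathbb F_2$ and $\mathbb F_p^\pm$ are $Q_2$ and $Q_p^\pm$.*

*Proof.* For odd $p$, the homology in question is the $\pm1$ eigenspace of $\sigma$ on $H_*(M\times M,\Delta;\mathbb F_p)$. The homology of $\Delta$ injects into the invariant part of $H_*(M\times M;\mathbb F_p)$. Moreover, $\sigma(x\otimes y)=(-1)^{|x||y|}y\otimes x$ has graded trace $P_p(-t^2)$. This gives $Q_p^\pm$.

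Over $\mathbb F_2$, excision identifies $H^*(W,\partial W)$ with the Borel cohomology $H^*_\sigma(M\times M,\Delta)$. Fix a homogeneous basis of $H^*(M)$. By [Steenrod and Epstein, 1962, Chapters VII–VIII], $H^*_\sigma(M\times M)$ is the direct sum of two parts:

- a vector space with basis the transfers of $x\otimes y$, one for each unordered pair of distinct basis elements;
- the free $\mathbb F_2[u]$-module, $|u|=1$, on the external squares of the basis elements.

Restriction to $H^*_\sigma(\Delta)=H^*(M)[u]$ kills the transfers. It sends the square of $x$ to $\sum_j\mathrm{Sq}^j(x)u^{|x|-j}$. The term of lowest degree in $H^*(M)$ is $xu^{|x|}$, so restriction is injective on the free module.

The kernel of restriction therefore has Poincaré polynomial $\frac12(P_2(t)^2-P_2(t^2))$, and the cokernel has $(P_2(t)-P_2(t^2))/(1-t)$. The exact sequence of the pair gives $Q_2$. ∎

By Poincaré duality, $Q_2(1)=\binom B2+\frac{nB}2$, which is the right side of (1).

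A decomposition of $W$ on $\partial W$ with $c_i$ handles of index $i$ lifts to a free chain complex over $\Lambda$. Put $\gamma_i=c_i-c_{i-1}+\dots\pm c_0$. For a residue field $k$ with Poincaré polynomial $Q_k$, linear algebra gives

$$\gamma_i=\chi_i(Q_k)+\operatorname{rank}(\partial_{i+1}\otimes_\Lambda k).\tag{5}$$

Hence $\gamma_i\ge s_i$ and

$$c_i=\gamma_i+\gamma_{i-1}\ge s_i+s_{i-1}.\tag{6}$$

This proves the inequality in Theorem C. Equality holds for all $i$ as soon as each differential vanishes over some residue field, which may depend on the differential.

### 5.2 Matrices over the group ring

**Lemma 5.2.** *Suppose that $\partial:\Lambda^a\to\Lambda^b$ is non-zero over every residue field. After elementary changes of both bases, it sends the first basis vector to $\pm1$ or $\pm\sigma$ times the first basis vector.*

*Proof.* The map $\sigma\mapsto(1,-1)$ identifies $\Lambda$ with the ring of pairs of integers of equal parity. So $\partial$ is a pair $(\partial_+,\partial_-)$ of integer matrices that agree mod 2. The entries of each have greatest common divisor 1. Choose $\bar v\in\mathbb F_2^a$ outside the kernel of their common reduction.

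We claim that $\bar v$ has an integer lift $v_+$ such that $\partial_+v_+$ is primitive. To see this, put $\partial_+$ in Smith normal form, whose first diagonal entry is 1. If the first coordinate of $\bar v$ is odd, lift it to 1. Otherwise lift it to 2, so that the image has an entry 2 and also an odd entry. This proves the claim.

Choose $v_-$ in the same way. Then $v=(v_+,v_-)\in\Lambda^a$, and both $v$ and $\partial v$ are pairs of primitive vectors.

It remains to reduce any such pair $(u_+,u_-)$ by elementary operations. Integer operations bring $u_+$ to $(\pm1,0,\dots,0)$. The first entry of $u_-$ is now odd and the others are even. Operations with coefficient $\pm(1-\sigma)=(0,\pm2)$ preserve $u_+$ and these parities.

If $u_-$ has a non-zero even entry, its absolute value differs from that of the first entry. One of these operations decreases the larger of the two. We end with $u_-=(\pm1,0,\dots,0)$. The pairs $(\pm1,\pm1)$ are the elements $\pm1,\pm\sigma$. ∎

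### 5.3 Proof of Theorem C

Let $M$ be simply connected. If $n\le3$, then $M$ is a sphere. Theorem B and (6) give $Q_2(1)=D(M)\ge\sum(s_i+s_{i-1})\ge Q_2(1)$, and we are done. Assume $n\ge4$.

**A minimal decomposition.** Both $\widetilde W$ and $\partial\widetilde W$ are simply connected. Take a linear $\mathbb{RP}^2$ in a fibre of $\partial W$, push it into the interior, and let $V$ be a closed tubular neighbourhood of it. Its preimage $\widetilde V$ is homotopy equivalent to $S^2$. The cobordism $X=W-\operatorname{int}V$, from $\partial V$ to $\partial W$, satisfies the hypotheses of §2.3 with fundamental group $\mathbb Z/2$.

Among decompositions of $X$ as in (H1), choose one with the fewest handles. By Lemma 5.2, (H2) and (H3), each of its differentials $\partial_i'$ vanishes over some residue field.

The manifold $V$ has a decomposition with one handle of each index $0,1,2$. Together, these give a decomposition of $W$ starting from the empty set. We show that each of its differentials $\partial_i$ also vanishes over some residue field.

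For $i\ge4$ we have $\partial_i=\partial_i'$. The maps $\partial_1$ and $\partial_2$ vanish over $\mathbb F_2$, because there is only one 1-handle and $H_1(W;\mathbb F_2)\ne0$.

**The third differential.** Let $k$ be a residue field over which $\partial_3'$ vanishes.

Suppose $k=\mathbb F_2$. The image of $\partial_3$ mod 2 then lies in the span of the 2-handle of $V$. This handle represents $[\mathbb{RP}^2]$, on which the square of the class of the double cover is non-zero. It is therefore not a boundary, and $\partial_3$ vanishes mod 2.

Suppose $k=\mathbb F_p^\pm$ with $p$ odd. Let $r$ be the number of 2-handles of $X$, and let $b=\dim H_2(M;\mathbb F_p)$. Since $\Delta$ has codimension at least 4,
$$H_2(\widetilde W;\mathbb F_p)=H_2(M;\mathbb F_p)\oplus H_2(M;\mathbb F_p),$$
and $\sigma$ exchanges the summands. Each eigenspace has dimension $b$. The group $H_2(\widetilde W,\widetilde V;\mathbb F_p)$ is a quotient of this one, so
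$$r=\dim H_2(W,V;k)\le b.$$
Over $\mathbb F_p^+$, the Betti numbers of $W$ in degrees $0,1,2$ are $1,0,b$, while the numbers of handles are $1,1,r+1$. As in (5), the rank of $\partial_3$ over this field is $r-b$. It must therefore be zero.

**Conclusion.** Turn the decomposition upside down, so that it starts from $\partial W$. Up to signs, its differentials are transposed and subjected to the automorphism $\sigma\mapsto\pm\sigma$ given by the orientation character. This automorphism permutes the residue fields. Hence equality holds in (6), and (3) gives the formula for $D(M)$.

If there is no odd torsion, the $Q_p^\pm$ are the Poincaré polynomials over $\mathbb Q$ with $\sigma=\pm1$. The rank of an integer matrix over $\mathbb Q$ is at least its rank mod 2. By (5), $s_i=\chi_i(Q_2)$ for all $i$, so $D(M)=Q_2(1)$. ∎

### 5.4 Applications

**Example 5.3.** Every simply connected closed 4-manifold has $D=\frac12(b_2+2)(b_2+5)$, whatever its smooth structure. For a K3 surface this is $324$.

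**Example 5.4.** Let $M$ be the simply connected spin 5-manifold with $H_2(M;\mathbb Z)=\mathbb Z/3\oplus\mathbb Z/3$ [Smale, 1962b]. Then

$$\begin{aligned}
Q_2&=t^5+t^6+\dots+t^{10},\\
Q_3^+&=3t^4+4t^5+t^6+2t^7+2t^8,\\
Q_3^-&=2t^2+2t^3+t^4+5t^5+3t^6+2t^7+2t^8+t^{10}.
\end{aligned}$$

The other primes do not affect the maxima, and $(s_2,\dots,s_{10})=(2,0,3,4,0,3,0,1,0)$. Thus $D(M)=26$. The bound (1) is $6$, and the best bound from a single residue field is $18$.

**Corollary 5.5.** *We have $D(M)=n+1$ if and only if $M$ is a homotopy sphere.*

*Proof.* Theorem C gives the value for homotopy spheres. Conversely, $D(M)=n+1$ forces $B=2$, so $Q_2=t^n+\dots+t^{2n}$. A minimal decomposition of $W$ on $\partial W$ then has no handle of index below $n$. Hence $(M\times M,\Delta)$ is $(n-1)$-connected. The diagonal map $\pi_i(M)\to\pi_i(M)\times\pi_i(M)$ is thus onto for $i<n$, and these groups vanish. ∎

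## 6 Degenerate double normals

Critical points on a common level can be merged into one [Takens, 1968]. We need the resulting point to be tame, so we give an explicit version of this construction.

### 6.1 Merging critical points

**Lemma 6.1.** *Let $\varphi$ be a function on a $2n$-manifold whose critical points $z_1,\dots,z_r$ are non-degenerate, lie in $Z=\varphi^{-1}(0)$ and have index $k$, where $1\le k\le2n-1$. Suppose that $Z^\circ=Z-\{z_1,\dots,z_r\}$ is connected. Then a compactly supported, arbitrarily $C^0$-small change of $\varphi$ has exactly one critical point, and this point is tame.*

*Proof.* We first find a normal form along an arc. Choose $x_1<\dots<x_r$ with $|x_j|<1/(20r)$, and put $q(x)=\prod(x-x_j)$. Let $\omega$ be a non-degenerate diagonal quadratic form of index $k-1$ on $\mathbb R^{2n-2}$. By the Morse lemma, there are coordinates near $z_j=(x_j,0,0)$ in which

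$$\varphi=y\,q(x)+\omega(w).\tag{7}$$

Since $Z^\circ$ is connected and has dimension at least 3, the short arcs $\{y=w=0\}$ extend to one embedded arc in $Z$, parametrized by $x\in[-2,2]$.

Extend the coordinate fields $\partial_y,\partial_{w_i}$ to a frame transverse to this arc, with $d\varphi(\partial_y)=q(x)$ and $d\varphi(\partial_{w_i})=0$. The first condition is affine. The second asks for a frame of the normal bundle of the arc in $Z^\circ$. Its only obstruction is orientation, which we correct by reversing $w_1$ in successive charts when necessary.

Exponentiate the frame with a metric that is Euclidean in the charts. This gives coordinates $(x,y,w)$ along the arc which agree with the charts near each $z_j$. The function $(\varphi-\omega(w))/q(x)$ equals $y$ near the $z_j$, so it is smooth. It vanishes on the arc and has $y$-derivative 1 there. Taking it as the new coordinate $y$, we obtain (7) on a box $|x|\le1$, $|y|\le\tau$, $|w|\le\tau$.

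We now move the zeros of $q$ together. Choose an even smooth function $\theta:\mathbb R\to[0,1]$ with $\theta(y)=y^2$ near 0, $\theta=1$ for $|y|\ge1$, and $0\le y\theta'(y)\le4$. For $0<\lambda<\tau$, put
$$\theta_\lambda(y)=\theta(y/\lambda),\qquad q_\lambda(x,y)=\prod_j\big(x-x_j\theta_\lambda(y)\big).$$
Let $\mu(x)$ be a cutoff equal to 1 for $|x|\le\frac12$ and to 0 for $|x|\ge\frac34$. Let $\nu(w)$ be a cutoff equal to 1 near 0 and supported in $|w|<\tau$. Define

$$\varphi_\lambda=y\big(q+\mu\nu\,(q_\lambda-q)\big)+\omega(w).$$

This differs from $\varphi$ by $O(\lambda)$, and only where $|y|\le\lambda$. Its $w$-derivative is $d\omega+O(\lambda)\,d\nu$. For small $\lambda$, every critical point therefore has $w=0$. There are three cases.

- If $|x|\ge\frac12$, then
$$\partial_y\varphi_\lambda=(1-\mu)q+\mu q_\lambda\Big(1-\sum_j\frac{x_j\,y\theta_\lambda'}{x-x_j\theta_\lambda}\Big).$$
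The sum has absolute value less than 1, and $q,q_\lambda$ have the same sign. So this derivative is non-zero.
- If $|x|<\frac12$ and $y\ne0$, use the coordinates $u=x/\theta_\lambda(y)$ and $y$. Then $\varphi_\lambda=y\theta_\lambda(y)^rq(u)$. This has no critical point, since $(y\theta_\lambda^r)'>0$ and the zeros of $q$ are simple.
- If $|x|<\frac12$ and $y=0$, then $\partial_y\varphi_\lambda=x^r$, which vanishes only at $x=0$.

Thus the origin is the only critical point. Near it $\varphi_\lambda$ is a polynomial, so it is tame by the Łojasiewicz inequality [Łojasiewicz, 1959] applied to $|d\varphi_\lambda|^2$. ∎

### 6.2 Proof of Theorem D

Since $W$ and $\partial W$ are connected, there is a self-indexing Morse function $\varphi$ on $(W,\partial W)$ with no critical point of index 0 and exactly one of index $2n$ [Milnor, 1965]. Let $Z_k^\circ$ be the regular part of the level $k$.

For $1\le k\le2n-2$, the gradient flow identifies $Z_k^\circ$ with the level $k-\frac12$ minus spheres of codimension $2n-k\ge2$. It also identifies $Z_k^\circ$ with a dense subset of the level $k+\frac12$. By induction, all these sets are connected. For $k=2n-1$, the set $Z_k^\circ$ is diffeomorphic to the sphere $\varphi^{-1}(2n-\frac12)$ minus finitely many points, so it is connected too.

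Apply Lemma 6.1 near each critical level $k\le2n-1$. We obtain a function on $(W,\partial W)$ with at most $2n$ critical points, all tame. Lemma 2.3 and Theorem A give $D_0(M)\le2n$.

For the lower bound, let $C=M\times M-\Delta$. For any embedding $\Psi$, the function $|\Psi(x)-\Psi(y)|^{-2}$ is proper and positive on $C/\sigma$, and its critical points are the double normals. By Lusternik–Schnirelmann theory [Cornea et al., 2003], their number is at least
$$\operatorname{cat}(C/\sigma)+1\ \ge\ \operatorname{cat}(C)+1\ \ge\ \text{cup length of }C+1.$$

Suppose that $a_1\cdots a_n\ne0$, where $a_i\in H^1(M;\mathbb F_2)$. The kernel of $H^*(M\times M;\mathbb F_2)\to H^*(C;\mathbb F_2)$ is the image of $H^*(M\times M,C;\mathbb F_2)$. By the Thom isomorphism, $\sigma$ acts trivially on the latter group.

The class $(a_1\cdots a_n)\otimes(a_2\cdots a_n)$ is not $\sigma$-invariant, so its restriction to $C$ is non-zero. It is a product of $2n-1$ classes of degree one. Hence $D_0(M)\ge2n$. ∎

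**Example 6.2.** We have $D_0(T^n)=D_0(\mathbb{RP}^n)=2n$. Every closed surface other than $S^2$ has $D_0=4$. For $S^2$ the space $C/\sigma$ is homotopy equivalent to $\mathbb{RP}^2$, and $D_0=3$.
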